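\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title[Backward uniqueness for integro-differential equations]{On backward uniqueness for integro-differential equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backward uniqueness is studied for parabolic integro-differential equations of order $\alpha$ with non-symmetric kernels and coefficients that are Lipschitz in time. For $\alpha\le1$ and kernels differentiable in the jump variable, it holds for all spatially $\gamma$-H\"older coefficients if and only if $\gamma\ge\alpha/(2-\alpha)$. For $1<\alpha<2$ it fails in every dimension, even with infinitely differentiable coefficients.
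\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha\in(0,2)$ and let $\nu$ be a L\'evy measure of order $\alpha$ on $\R^d_0=\R^d\setminus\{0\}$, the main example being $dy/|y|^{d+\alpha}$. We study the equation
\begin{equation}\label{eq}
\partial_tu(t,x)=Lu(t,x),\qquad (t,x)\in[0,T]\times\R^d,
\end{equation}
where
\[
L\varphi(x)=\int\big[\varphi(x+y)-\varphi(x)-\chi_\alpha(y)\,y\cdot\nabla\varphi(x)\big]m(t,x,y)\,\nu(dy)+b(t,x)\cdot\nabla\varphi(x).
\]
Here $\chi_\alpha(y)$ equals $0$, $1_{\{|y|\le1\}}$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The drift $b$ is zero unless $\alpha=1$. The question is whether $u(T)=0$ forces $u=0$. In probabilistic terms, one asks whether the transition operators of the associated jump process are injective.

The forward problem for (\ref{eq}) is well understood. Solvability in Sobolev spaces with coefficients H\"older continuous in $x$ was proved in \cite{MP} and \cite{DJK}, and the continuity requirement was recently reduced to a square Dini condition in \cite{DJK2}. Any positive H\"older exponent suffices, and $m$ need not be even in $y$.

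The backward problem is more delicate. Lions and Malgrange \cite{LM} proved uniqueness when the principal part is self-adjoint and differentiable in time, and the remaining terms have at most half its order. For the method of logarithmic convexity see \cite{AN,BT}. These results cover real second order equations with regular coefficients. Miller \cite{Mi} showed that some regularity in time is needed, and Del Santo and Prizzi \cite{DP} found the optimal modulus of continuity. Among non-local equations, backward uniqueness is known for the critical quasi-geostrophic equation \cite{CTV}.

Equation (\ref{eq}) differs from a diffusion equation because the odd part of the kernel produces a skew-adjoint term of full order $\alpha$. Thus \cite{LM} does not apply. To our knowledge, backward uniqueness for (\ref{eq}) has been open even for smooth coefficients. We show that it holds for all smooth coefficients exactly when $\alpha\le1$. In that range we find the critical H\"older exponent in $x$, namely
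\[
\gamma_\alpha=\frac{\alpha}{2-\alpha},
\]
and we prove uniqueness at the critical exponent itself.

The uniqueness proof freezes the coefficients in a Carleman estimate. We use a continuous family of cutoffs, as in \cite{MP}, whose width $h$ depends on the large parameter, a device going back to H\"ormander \cite{H1}. At frequency $\xi$, freezing costs $h^\gamma|\xi|^\alpha$ and cutting off costs $h^{-1}|\xi|^{\alpha-1}$. The estimate absorbs errors of size $|\xi|^{\alpha/2}$, and this leads to $\gamma_\alpha$.

The counterexamples are wave packets whose frequency reaches infinity in finite time. They are related to the pseudomodes of non-self-adjoint operators \cite{Da,DSZ}. Making an approximate solution exact by a flat perturbation is the classical way to disprove uniqueness in Cauchy problems \cite{H2,Al}. We place the perturbation in the jump kernel, so that the operator remains a Markov generator and the zeros of the solution cause no difficulty.

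\section{Notations, Assumptions, Main Results, Examples}

\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L_2(\R^d)$, and $\mathcal S$ is the Schwartz space.
\item $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)dx$, and $Q(D)$ is the multiplier with symbol $Q$. We put $\Lambda=|D|$ and $H^\alpha=\{v\in L_2:\Lambda^\alpha v\in L_2\}$.
\item $\theta$ is a smooth radial function with $0\le\theta\le1$, $\theta(x)=1$ for $|x|\le1$, and $\theta(x)=0$ for $|x|\ge2$.
\item $L_z$ is the operator $L$ with the frozen coefficients $m(t,z,y)$, $b(t,z)$.
\item $N$ and $c$ are positive constants which may change from line to line. In Sections 3--5 they depend only on $d,\alpha,\gamma$ and the constants $k,K$ below.
\end{itemize}

\subsection{Assumptions}
The coefficients are real and measurable. Let $0<k\le K$ and $\gamma\in(0,1]$.

\medskip
\noindent\textbf{Assumption A.} For all $r>0$ and $\xi\in\R^d$,
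\[
\nu(|y|>r)\le Kr^{-\alpha},\qquad\int(1-\cos\xi\cdot y)\,\nu(dy)\ge k|\xi|^\alpha .
\]

\noindent\textbf{Assumption B$(\gamma)$.} We have $k\le m\le K$, $|b|\le K$ and
\[
|m(t,x,y)-m(s,z,y)|+|b(t,x)-b(s,z)|\le K\big(|t-s|+|x-z|^\gamma\big).
\]
If $\alpha=1$, we also require
\begin{equation}\label{cancel}
\int_{r<|y|\le R}y\,m(t,x,y)\,\nu(dy)=0,\qquad0<r<R<\infty .
\end{equation}

\noindent\textbf{Assumption C.} $\nu(dy)=dy/|y|^{d+\alpha}$, the function $m$ is continuously differentiable in $y\ne0$, and $|y||\nabla_ym|\le K$.

\medskip
After a change of $k$ and $K$, \textbf{C} implies \textbf{A}, and \textbf{B}$(\gamma)$ implies \textbf{B}$(\gamma')$ for $\gamma'<\gamma$. Integrating the tail bound in \textbf{A} gives
\begin{equation}\label{mom}
\int(1\wedge r|y|)^p\,\nu(dy)\le Nr^\alpha,\qquad r>0,\quad p\in\{1,2\},\quad p>\alpha .
\end{equation}

\subsection{Function Spaces and Main Results}
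Let
\[
\mathcal H_T=H^1((0,T);L_2)\cap L_2((0,T);H^\alpha).
\]
Its elements are continuous from $[0,T]$ to $L_2$.

\begin{thm}\label{T1}
Suppose that one of the following holds:

\noindent(i) $\alpha\le1$, and \textbf{B}$(\gamma_\alpha)$, \textbf{C} are satisfied;

\noindent(ii) $\alpha<1$, and \textbf{A}, \textbf{B}$(\alpha)$ are satisfied.

\noindent Let $u\in\mathcal H_T$ satisfy $\|\partial_tu-Lu\|\le K\|u\|$ for almost every $t$. If $u(T)=0$, then $u=0$.
\end{thm}

\begin{thm}\label{T2}
Let $d\ge1$, $\alpha\in(0,2)$, $\nu(dy)=dy/|y|^{d+\alpha}$ and $\varepsilon\in(0,1)$. If $\alpha\le1$, fix also $\gamma\in(0,\gamma_\alpha)$ and an integer $n\ge1$. There exist $T>0$, coefficients with $|m-1|+|b|\le\varepsilon$, and a real solution $u\in C^\infty([0,T];\mathcal S)$ of (\ref{eq}) such that
\[
u(t)\ne0\quad\text{for }t<T,\qquad u(T)=0 .
\]
The coefficients have the following regularity.

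\noindent(i) If $\alpha\le1$, then \textbf{B}$(\gamma)$ and \textbf{C} hold. Moreover, $\partial_t^jm$ and $\partial_t^jb$, $j\le n$, are bounded and $\gamma$-H\"older in $x$, uniformly in $(t,y)$.

\noindent(ii) If $\alpha>1$, then $m\in C^\infty([0,T]\times\R^d\times\R^d_0)$, and $|y|^l\,\partial_t^j\nabla_x^i\nabla_y^lm$ is bounded for all $i,j,l\ge0$.
\end{thm}

\begin{rem}
By It\^o's formula, $u(T,x)=\mathbf E_xu(0,X_T)$, where $X$ is the jump process generated by $L$ with time reversed. So for $\alpha>1$, the transition operator of a process with a smooth, uniformly elliptic jump intensity can annihilate a non-zero Schwartz function.
\end{rem}

\begin{rem}
For kernels that are only measurable in $y$ and $\alpha<1$, the theorems place the critical exponent in $[\gamma_\alpha,\alpha]$. We do not determine it in that class.
\end{rem}

\subsection{Examples}
\begin{example}
Let $d=1$, $\alpha<1$, $\nu(dy)=dy/|y|^{1+\alpha}$ and
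\[
m=c_+(t,x)1_{\{y>0\}}+c_-(t,x)1_{\{y<0\}},\qquad k\le c_\pm\le K .
\]
This describes a stable-like process with variable skewness. Theorem \ref{T1}(i) applies if $c_\pm$ are Lipschitz in $t$ and $\gamma_\alpha$-H\"older in $x$. For $\alpha=1/2$ the exponent is $1/3$.
\end{example}

\begin{example}
Let $\alpha<1$, and let $\nu$ be the sum of the measures $dr/r^{1+\alpha}$ on the $d$ positive coordinate half-axes. This singular measure satisfies \textbf{A}, so Theorem \ref{T1}(ii) applies under \textbf{B}$(\alpha)$.
\end{example}

\section{Continuity of Operators and Localization}

In Sections 3--5 we assume $\alpha\le1$, \textbf{A} and \textbf{B}$(\gamma)$. In this section time is fixed and omitted. The first lemma is a Hilbert space valued $L_2$ version of the continuity estimates in \cite{MP,DJK}.

\begin{lem}\label{cont}
Let $H$ be a separable Hilbert space, let $A,h>0$, and let $f(x,y)\in H$ be measurable with
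\[
|f(x,y)|_H\le A,\qquad|f(x,y)-f(x',y)|_H\le A(|x-x'|/h)^\gamma .
\]
If $\alpha=1$, assume (\ref{cancel}) for $f$. Let $L^f$ be the integral part of $L$ with $f$ in place of $m$. Then
\[
\|L^fv\|_{L_2(\R^d;H)}\le NA\|(h^{-\alpha}+\Lambda^\alpha)v\|,\qquad v\in\mathcal S .
\]
\end{lem}

\begin{proof}
Take a Littlewood--Paley decomposition $v=\sum_{j\ge0}v_j$ at the frequencies $r_j=2^j/h$, where $v_0$ contains the low frequencies. Let $S_j$ be slightly wider smooth frequency cutoffs, with real even kernels, such that $S_jv_j=v_j$. Put
\[
w_{j,y}=v_j(\cdot+y)-v_j-1_{\{\alpha=1\}}1_{\{r_j|y|\le1\}}\,y\cdot\nabla v_j .
\]
Then $L^fv_j=\int w_{j,y}f(\cdot,y)\nu(dy)$, where (\ref{cancel}) is used if $\alpha=1$. Bernstein's inequality and (\ref{mom}), with $p=1$ if $\alpha<1$ and $p=2$ if $\alpha=1$, give
\[
\int\|w_{j,y}\|\,\nu(dy)\le Nr_j^\alpha\|v_j\| .
\]
Let $g\in L_2(\R^d;H)$ have compact support and norm one, and set $g_y=(f(\cdot,y),g)_H$. Commuting the convolution $S_j$ with $f(\cdot,y)$ and using the H\"older bound, we get
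\[
\|S_jg_y\|\le A\|S_jg\|_{L_2(\R^d;H)}+NA2^{-j\gamma}
\]
for all $y$. Since $w_{j,y}=S_jw_{j,y}$,
\[
|(L^fv,g)|\le NA\sum_jr_j^\alpha\|v_j\|\big(\|S_jg\|_{L_2(\R^d;H)}+2^{-j\gamma}\big).
\]
The Cauchy--Schwarz inequality in $j$ finishes the proof.
\end{proof}

In particular, $L$ and $L_z$ extend to bounded operators from $H^\alpha$ to $L_2$.

Fix a real $\zeta\in\mathcal S$ with $\|\zeta\|=1$ and $\hat\zeta$ supported in the unit ball. For $h>0$ and $z\in\R^d$ define
\[
\zeta_z(x)=h^{-d/2}\zeta\Big(\frac{x-z}h\Big),\qquad F_zv=\zeta_z(L_z-L)v,\qquad C_zv=L_z(\zeta_zv)-\zeta_zL_zv .
\]
For a family of functions $G_z$ write $\|G\|_*^2=\int\|G_z\|^2dz$.

\begin{lem}\label{loc}
Let $v\in H^\alpha$ and $R\ge2/h$.

\noindent(i) $\|Fv\|_*\le Nh^\gamma\|(R^\alpha+\Lambda^\alpha)v\|$.

\noindent(ii) If $\alpha<1$, then $\|Cv\|_*\le Nh^{-\alpha}\|v\|$.

\noindent(iii) If \textbf{C} holds, then
\[
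\|Cv\|_*\le N(hR)^{-1}\|(R^\alpha+\Lambda^\alpha)v\|+Nh^{-\alpha}\log(hR)\|v\| .
\]
If in addition $\hat v(\xi)=0$ for $|\xi|<R/N_1$, the last term may be omitted, with $N$ depending also on $N_1$.
\end{lem}

\begin{proof}
By approximation and Fatou's lemma we may assume $v\in\mathcal S$. Let $H=L_2(\R^d,dz)$ and $\Delta_y\varphi=\varphi(\cdot+y)-\varphi$. For every $x$,
\begin{equation}\label{zeta}
\begin{gathered}
|\Delta_y\zeta_\cdot(x)|_H\le N(1\wedge|y|/h),\qquad|\nabla\zeta_\cdot(x)|_H\le N/h,\\
|\Delta_y\zeta_\cdot(x)-y\cdot\nabla\zeta_\cdot(x)|_H\le N|y|^2/h^2 .
\end{gathered}
\end{equation}

(i) Let $f(x,y)\in H$ be the function $z\mapsto\zeta_z(x)(m(z,y)-m(x,y))$. Then $|f|_H\le Nh^\gamma$. For $|x-x'|\le h$,
\[
|f(x,y)-f(x',y)|_H\le N|x-x'|^\gamma+Nh^{\gamma-1}|x-x'|\le N|x-x'|^\gamma .
\]
Hence Lemma \ref{cont} applies with $A=Nh^\gamma$. The drift, which occurs only for $\alpha=1$, contributes at most $Nh^\gamma\|\nabla v\|$.

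(ii) Here
\[
C_zv(x)=\int\Delta_y\zeta_z(x)\,v(x+y)\,m(z,y)\,\nu(dy).
\]
Apply Minkowski's inequality, (\ref{zeta}) and (\ref{mom}).

(iii) Write $C=C'+C''$, where
\[
C''_zv(x)=\int J_z(x,y)v(x+y)dy,\qquad J_z(x,y)=\Delta_y\zeta_z(x)\,(1-\theta(Ry))\frac{m(z,y)}{|y|^{d+\alpha}} .
\]
If $\alpha<1$, then
\[
\|C'v\|_*\le Nh^{-1}\|v\|\int_{|y|\le2/R}|y|\,\nu(dy)\le Nh^{-1}R^{\alpha-1}\|v\| .
\]
If $\alpha=1$, then (\ref{cancel}) allows us to replace $\chi_1(y)$ by $\theta(Ry)$, so
\[
C'_zv=\int\theta(Ry)\big[\Delta_y\zeta_z\,\Delta_yv+(\Delta_y\zeta_z-y\cdot\nabla\zeta_z)v\big]m(z,y)\nu(dy)+v\,b(z)\cdot\nabla\zeta_z .
\]
By (\ref{zeta}), its norm is at most $N(hR)^{-1}\|\nabla v\|+Nh^{-1}\|v\|$. In both cases $\|C'v\|_*$ is bounded by the first term in (iii).

Next,
\[
\|C''v\|_*\le N\|v\|\int_{|y|\ge1/R}(1\wedge|y|/h)\,\nu(dy)\le Nh^{-\alpha}\log(hR)\|v\| .
\]
If $\hat v$ vanishes for $|\xi|<R/N_1$, write $v=\operatorname{div}V$ with $\|V\|\le N_1\|v\|/R$. By \textbf{C} and (\ref{zeta}),
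\[
|\nabla_yJ_\cdot(x,y)|_H\le Nh^{-1}|y|^{-d-\alpha}1_{\{|y|\ge1/R\}} .
\]
Integration by parts in $y$ now gives $\|C''v\|_*\le Nh^{-1}R^\alpha\|V\|\le Nh^{-1}R^{\alpha-1}\|v\|$. This is again bounded by the first term in (iii).
\end{proof}

\section{Equations with Frozen Coefficients}

We reverse time and use the variable $s=T-t$ in the coefficients. For $\delta\in(0,T]$ and $\tau\ge1$ put
\[
g(s)=2-s/\delta,\qquad P=\partial_s+\tau g+L,\qquad P_z=\partial_s+\tau g+L_z .
\]
Let $\|\cdot\|_\delta$ be the norm of $L_2((0,\delta)\times\R^d)$. Let $\mathcal H^0_\delta$ be the set of $v\in\mathcal H_\delta$ with $v(0)=v(\delta)=0$. Set $R=\tau^{1/\alpha}$. For $A>1$, let $\Pi_A$ be the Fourier projection onto the complement of the annulus $R/A\le|\xi|\le AR$.

\begin{lem}\label{frozen}
There are $\delta_0,N_0,N>0$ such that for $\delta\le\delta_0$, $\tau\ge1$, $z\in\R^d$ and $v\in\mathcal H_\delta^0$,
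\[
\frac\tau\delta\|v\|_\delta^2+\|(\tau+\Lambda^\alpha)\Pi_{N_0}v\|_\delta^2\le N\|P_zv\|_\delta^2 .
\]
\end{lem}

\begin{proof}
The symbol of $L_z$ has the form $-a(s,\xi)+ia_1(s,\xi)$, where $a_1$ is real and
\[
a(s,\xi)=\int(1-\cos\xi\cdot y)\,m(T-s,z,y)\,\nu(dy).
\]
By \textbf{A}, \textbf{B}$(\gamma)$ and (\ref{mom}),
\[
k^2|\xi|^\alpha\le a\le N|\xi|^\alpha,\qquad|\partial_sa|\le Na .
\]
For almost every $\xi$, the function $w=\hat v(\cdot,\xi)$ belongs to $H^1_0(0,\delta)$. Expanding the square and integrating by parts,
\begin{align*}
\int_0^\delta|w'+ia_1w+(\tau g-a)w|^2ds&\ge\int_0^\delta\big[(\tau g-a)^2|w|^2+(\tau g-a)(|w|^2)'\big]ds\\
&=\int_0^\delta\Big[(\tau g-a)^2+\frac\tau\delta+\partial_sa\Big]|w|^2ds .
\end{align*}
Since $1\le g\le2$, we have
\[
|\partial_sa|\le N|\tau g-a|+N\tau\le\tfrac12(\tau g-a)^2+N\tau .
\]
For small $\delta$, the last bracket is therefore at least $\frac12[(\tau g-a)^2+\tau/\delta]$.

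Choose $N_0>1$ so that $a\le\tau/2$ for $|\xi|\le R/N_0$ and $a\ge4\tau$ for $|\xi|\ge N_0R$. In both regions $|\tau g-a|\ge c(\tau+|\xi|^\alpha)$. Integration in $\xi$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $\gamma=\gamma_\alpha$ in case (i) and $\gamma=\alpha$ in case (ii). Choose
\[
h=\tau^{-1/(2\gamma)} .
\]
Then $h^\gamma=\tau^{-1/2}$. In case (i), $hR=\tau^{1/2}$ and $h^{-\alpha}=\tau^{1-\alpha/2}$. In case (ii), $h^{-\alpha}=\tau^{1/2}$. In both cases $hR\to\infty$ as $\tau\to\infty$, and we assume $hR\ge2N_0$. Write $\Pi=\Pi_{2N_0}$.

\medskip
\noindent Step I. We localize Lemma \ref{frozen}. For a multiplier $Q$, Plancherel's theorem in $z$ gives
\[
\int\|Q(D)(\zeta_zv)\|^2dz=(2\pi)^{-d}\iint|Q(\xi+\eta/h)|^2\,|\hat v(\xi)|^2\,\omega(d\eta)\,d\xi ,
\]
where $\omega(d\eta)=(2\pi)^{-d}|\hat\zeta(\eta)|^2d\eta$ is a probability measure on the unit ball. Suppose that $\xi$ lies outside the annulus with parameter $2N_0$ and that $|\eta|\le1$. Then $\xi+\eta/h$ lies outside the annulus with parameter $N_0$, and $\tau+|\xi+\eta/h|^\alpha\ge c(\tau+|\xi|^\alpha)$.

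For $v\in\mathcal H^0_\delta$ we have $P_z(\zeta_zv)=\zeta_zPv+F_zv+C_zv$. Applying Lemma \ref{frozen} to $\zeta_zv$ and integrating in $z$, we obtain
\begin{equation}\label{pre}
\frac\tau\delta\|v\|_\delta^2+\|(\tau+\Lambda^\alpha)\Pi v\|_\delta^2\le N\|Pv\|_\delta^2+N\int_0^\delta\big(\|Fv\|_*^2+\|Cv\|_*^2\big)ds .
\end{equation}

\noindent Step II. We absorb the errors. In case (i), use Lemma \ref{loc}(i), and apply Lemma \ref{loc}(iii) separately to $\Pi v$ and $v-\Pi v$. For the second function the logarithmic term is absent. In case (ii), use Lemma \ref{loc}(i),(ii). In either case, for almost every $s$,
\[
\|Fv\|_*+\|Cv\|_*\le N\tau^{-1/2}\|(\tau+\Lambda^\alpha)v\|+N\tau^{1-\alpha/2}\log\tau\,\|\Pi v\| .
\]
Since $\|(\tau+\Lambda^\alpha)(v-\Pi v)\|\le N\tau\|v\|$, the right side is at most
\[
N\tau^{1/2}\|v\|+N\tau^{-\alpha/2}\log\tau\,\|(\tau+\Lambda^\alpha)\Pi v\| .
\]
The constants do not depend on $\delta$ or $\tau$. So the first term is absorbed in (\ref{pre}) when $\delta$ is small, and the second when $\tau$ is large. Hence there are $\delta_1,\tau_1>0$ such that
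\begin{equation}\label{carl}
\frac\tau\delta\|v\|_\delta^2\le N\|Pv\|_\delta^2,\qquad v\in\mathcal H_\delta^0,\quad\delta\le\delta_1,\quad\tau\ge\tau_1 .
\end{equation}

\noindent Step III. Fix $\delta\le\delta_1\wedge T$. Let $w(s)=u(T-s)$ and $\phi(s)=\int_s^{\delta/2}g(r)dr$. Take a smooth function $\vartheta$ equal to $1$ on $[0,\delta/2]$ and to $0$ near $\delta$. Then $v=e^{\tau\phi}\vartheta w\in\mathcal H^0_\delta$ and
\[
Pv=e^{\tau\phi}\big[\vartheta(\partial_sw+Lw)+\vartheta'w\big].
\]
Since $\phi\le0$ on the support of $\vartheta'$, we have $\|Pv\|_\delta\le K\|v\|_\delta+\|\vartheta'w\|_\delta$. Since $\phi\ge0$ on $[0,\delta/2]$, (\ref{carl}) gives for large $\tau$
\[
\int_0^{\delta/2}\|w\|^2ds\le\|v\|_\delta^2\le\frac{N\delta}\tau\|\vartheta'w\|_\delta^2 .
\]
Letting $\tau\to\infty$ shows that $u=0$ on $[T-\delta/2,T]$. The argument applies with $T$ replaced by any positive time at which $u$ vanishes. By continuity, $u=0$ on $[0,T]$. \qed

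\section{Proof of Theorem \ref{T2}}

Let $L^0$ be the operator with $m=1$ and $b=0$. Its symbol is $-c_0|\xi|^\alpha$ with $c_0>0$.

We also need a vector of skew-adjoint operators $B=(B_1,\dots,B_d)$. If $\alpha=1$, let $B=\nabla$. If $\alpha\ne1$, let $B_j$ be the operator $L$ with $m=\sigma y_j/|y|$, where $\sigma=\operatorname{sgn}(1-\alpha)$. The number
\[
s_\alpha=\int_0^\infty\big(\sin r-1_{\{\alpha>1\}}r\big)r^{-1-\alpha}dr
\]
is non-zero and has the sign $\sigma$. In polar coordinates, the symbol of $B$ equals
\[
i|s_\alpha|\int_{|e|=1}e\,|\xi\cdot e|^\alpha\operatorname{sgn}(\xi\cdot e)\,de .
\]
Thus for every $\alpha\in(0,2)$ the symbol of $B$ is $ic_1\xi|\xi|^{\alpha-1}$ with some $c_1>0$.

\medskip
\noindent Step I. We choose the parameters. If $\alpha>1$, put $\mu=\ell=0$. If $\alpha\le1$, choose $\mu\in(1-\alpha,1)$ and $\ell\in(0,\frac{1+\mu}2)$ such that
\begin{equation}\label{par}
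n(\mu+\alpha-1)+\mu-(1-\gamma)\ell<0 .
\end{equation}
This is possible: at $\mu=1-\alpha$, $\ell=1-\alpha/2$, the left side equals $\frac12(\gamma(2-\alpha)-\alpha)$, which is negative.

In all cases $p=\mu+\alpha-1>0$. Let $\lambda=\lambda(t)$ be the positive multiple of $(T-t)^{-1/p}$ which satisfies
\[
\lambda'=\tfrac12c_1M\lambda^\alpha,\qquad\text{where }M=\tfrac\varepsilon4\lambda^\mu .
\]
Put
\[
\kappa=\lambda/M,\qquad W=\lambda\kappa^{-1/2},\qquad h=\lambda^{-\ell},\qquad\beta(t,x)=Mx\,\theta(x/h).
\]
Each of $\kappa$, $W$ and $hW$ is a constant times a positive power of $\lambda$. We work on an interval $[t_0,T)$ with $t_0$ close to $T$, and shift $t_0$ to $0$ at the end.

Call a smooth function $G(t,x)$ \emph{tempered} if each $(1+|x|)^l\partial_t^j\nabla_x^iG$ is bounded, uniformly in $x$, by some power of $\lambda$. Call it \emph{negligible} if each of these expressions is $O(\lambda^{-q})$ for every $q$.

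\medskip
\noindent Step II. We construct a wave packet for the model equation
\[
\partial_tu=L^0u+Mx\cdot Bu .
\]
The Fourier transform of $x\cdot Bu$ is $-c_1\operatorname{div}(\xi|\xi|^{\alpha-1}\hat u)$. For $\hat u=r^{1-d-\alpha}U(t,r)$, $r=|\xi|$, the model equation therefore reads
\begin{equation}\label{transport}
\partial_tU+c_1Mr^\alpha\partial_rU+c_0r^\alpha U=0 .
\end{equation}
We have $\kappa\lambda'/\lambda=\frac12c_1\lambda^\alpha$ and $\kappa'/\kappa=(1-\mu)\lambda'/\lambda$. Hence $U=\exp\{-\kappa\rho(r/\lambda)\}$ solves (\ref{transport}) provided
\[
c_1\Big(z^\alpha-\frac z2\Big)\rho'(z)+\frac{c_1}2(1-\mu)\rho(z)=c_0z^\alpha .
\]
This linear equation is regular near $z=1$. Take the solution with
\[
\rho(1)=\rho_0:=\frac{2c_0}{c_1(1-\mu)}>0 .
\]
Then $\rho'(1)=0$, and differentiating the equation gives $\rho''(1)=2\alpha c_0/c_1>0$. On a small open interval $I\subset(\frac12,2)$ containing $1$,
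\begin{equation}\label{rho}
c(z-1)^2\le\rho(z)-\rho_0\le N(z-1)^2,\qquad|\rho'(z)|\le N|z-1| .
\end{equation}
Fix a real $\eta\in C_0^\infty(I)$ equal to $1$ near $z=1$, and define
\[
\hat v(t,\xi)=|\xi|^{1-d-\alpha}\eta(|\xi|/\lambda)\,e^{-\kappa(\rho(|\xi|/\lambda)-\rho_0)},\qquad u=e^{-\kappa\rho_0}v .
\]
The function $v$ is real, radial, non-zero and tempered, and $\int v\,dx=0$. Therefore $u$ is negligible. With $u(T)=0$, it belongs to $C^\infty([t_0,T];\mathcal S)$.

\medskip
\noindent Step III. We show that the error
\[
f=e^{\kappa\rho_0}\big(\partial_tu-L^0u-\beta\cdot Bu\big)
\]
is negligible. Write $f=f_1+f_2$, where $f_2=M(1-\theta(x/h))\,x\cdot Bv$. By (\ref{transport}),
\[
\hat f_1=r^{1-d-\alpha}e^{-\kappa(\rho(r/\lambda)-\rho_0)}\,(\partial_t+c_1Mr^\alpha\partial_r)\big[\eta(r/\lambda)\big].
\]
On its support $\rho-\rho_0\ge c$ and $\lambda/2\le r\le2\lambda$. Every derivative of $\hat f_1$ is bounded by $e^{-c\kappa}$ times a power of $\lambda$, so $f_1$ is negligible.

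To treat $f_2$, note that (\ref{rho}) gives
\[
|\kappa\rho'|\le N\kappa^{1/2}\big(\kappa(\rho-\rho_0)\big)^{1/2},
\]
while $|\kappa\rho^{(q)}|\le N_q\kappa^{q/2}$ for $q\ge2$. By the chain rule,
\[
\big|\partial_z^qe^{-\kappa(\rho(z)-\rho_0)}\big|\le N_q\kappa^{q/2}\qquad\text{on }\operatorname{supp}\eta .
\]
The Fourier transform of $\partial_t^j\nabla^iBv$ is a finite sum of terms
\[
\lambda^{a}\,G(\xi/\lambda)\,e^{-\kappa(\rho(|\xi|/\lambda)-\rho_0)},
\]
with $a\in\R$ and $G$ smooth and supported in $\{\xi:|\xi|\in\operatorname{supp}\eta\}$. Each derivative in $\xi$ thus costs a factor $\kappa^{1/2}/\lambda=W^{-1}$. Integration by parts yields
\[
|\partial_t^j\nabla^iBv(t,x)|\le N_{i,j,q}\,\lambda^{a(i,j)}(W|x|)^{-q}
\]
for every $q$, with $a(i,j)$ independent of $q$. On the support of $f_2$ we have $W|x|\ge\max(hW,|x|)$, and $hW$ grows like a positive power of $\lambda$. Hence $f_2$ is negligible.

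\medskip
\noindent Step IV. We remove the error by changing the even part of the kernel. Put
\[
E(t,x)=\int v(t,x+y)\big[v(t,x+y)+v(t,x-y)\big]dy=(2\pi)^{-d}\int(1+\cos2x\cdot\xi)\,\hat v^2\,d\xi .
\]
Each derivative of $E$ is bounded by a power of $\lambda$, uniformly in $x$.

We also need a lower bound. For $t$ near $T$, (\ref{rho}) shows that $\hat v\ge c\lambda^{1-d-\alpha}$ on the shell $||\xi|-\lambda|\le W$. Fix a unit vector $e$, and consider the mean of $1+\cos(2r\,x\cdot e)$ over $|r-\lambda|\le W$. If $|x\cdot e|\le1/(4\lambda)$, the mean is at least $1$. Otherwise it is at least
\[
1-\Big|\frac{\sin(2Wx\cdot e)}{2Wx\cdot e}\Big|\ge c\,\frac{W^2}{\lambda^2}=\frac c\kappa .
\]
Integrating over $e$, we find that $E$ is bounded below by a fixed power of $1/\lambda$, uniformly in $x$. Consequently $f/E$ is negligible.

Define
\[
m_1(t,x,y)=|y|^{d+\alpha}\,\frac{f(t,x)}{E(t,x)}\,\big[v(t,x+y)+v(t,x-y)\big].
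\]
Since $v$ is tempered and $|y|\le(1+|x|)(1+|x\pm y|)$,
\begin{equation}\label{flat}
\sup_{x,y}|y|^l\,|\partial_t^j\nabla_x^i\nabla_y^lm_1|=O(\lambda^{-q})\qquad\text{for all }i,j,l,q .
\end{equation}
So $m_1$ extends smoothly by zero to $t=T$. It is even in $y$, and $\int v\,dx=0$. Hence
\begin{equation}\label{corr}
\int\big[u(x+y)-u(x)-\chi_\alpha(y)\,y\cdot\nabla u(x)\big]m_1\,\nu(dy)=\int u(x+y)\,m_1\,\nu(dy)=e^{-\kappa\rho_0}f .
\end{equation}

\noindent Step V. We define the coefficients by
\[
\begin{cases}
m=1+\sigma\,\beta(t,x)\cdot y/|y|+m_1,\quad b=0,&\text{if }\alpha\ne1,\\
m=1+m_1,\quad b=\beta,&\text{if }\alpha=1 .
\end{cases}
\]
By (\ref{corr}) and the definition of $f$,
\[
Lu=L^0u+\beta\cdot Bu+e^{-\kappa\rho_0}f=\partial_tu .
\]
If $\alpha=1$, then $m$ is even in $y$, so (\ref{cancel}) holds.

It remains to check the regularity of $\beta$. If $\alpha>1$, then $\beta=\frac\varepsilon4x\,\theta(x)$ is smooth, compactly supported, independent of $t$ and bounded by $\varepsilon/2$. Together with (\ref{flat}), this gives (ii).

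If $\alpha\le1$, then $\lambda'/\lambda$ is a multiple of $\lambda^p$, so $\partial_t^j\beta=\lambda^{jp}Mh\,G_j(x/h)$ with $G_j\in C_0^\infty$. By (\ref{par}), for $j\le n$,
\[
\|\partial_t^j\beta(t)\|_{C^\gamma}\le N\lambda^{jp+\mu-(1-\gamma)\ell}\to0\qquad\text{as }t\to T .
\]
With $\beta(T)=0$, this and (\ref{flat}) give (i).

In both cases $|m-1|+|b|\le\varepsilon$ on $[t_0,T]$ once $t_0$ is close enough to $T$. \qed

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967), 207--229.
\bibitem{Al} S. Alinhac, Non-unicit\'e du probl\`eme de Cauchy, Ann. of Math. 117 (1983), 77--108.
\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, Arch. Rational Mech. Anal. 50 (1973), 10--25.
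\bibitem{CTV} P. Constantin, A. Tarfulea and V. Vicol, Long time dynamics of forced critical SQG, Comm. Math. Phys. 335 (2015), 93--141.
\bibitem{Da} E. B. Davies, Semi-classical states for non-self-adjoint Schr\"odinger operators, Comm. Math. Phys. 200 (1999), 35--41.
\bibitem{DP} D. Del Santo and M. Prizzi, Backward uniqueness for parabolic operators whose coefficients are non-Lipschitz continuous in time, J. Math. Pures Appl. 84 (2005), 471--491.
\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, Pseudospectra of semiclassical (pseudo-)differential operators, Comm. Pure Appl. Math. 57 (2004), 384--415.
\bibitem{DJK} H. Dong, P. Jung and D. Kim, Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{DJK2} H. Dong, P. Jung and D. Kim, Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients, arXiv:2611.31039.
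\bibitem{H1} L. H\"ormander, On the uniqueness of the Cauchy problem II, Math. Scand. 7 (1959), 177--190.
\bibitem{H2} L. H\"ormander, Non-uniqueness for the Cauchy problem, Lecture Notes in Math. 459, Springer, 1975, 36--72.
\bibitem{LM} J.-L. Lions and B. Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, Math. Scand. 8 (1960), 277--286.
\bibitem{MP} R. Mikulevi\v{c}ius and H. Pragarauskas, On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem, J. Differential Equations 256 (2014), 1581--1626.
\bibitem{Mi} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, Arch. Rational Mech. Anal. 54 (1974), 105--117.
\end{thebibliography}

\end{document}
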